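# Stacking Dominates Selection for Arbitrary Families of Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breiman (1996) observed that a nonnegative combination of regression estimators tends to beat the best single estimator, and left the explanation open. Exact dominance has been proved for nested least squares models whose dimensions differ by at least three. We remove both restrictions. For any finite family of linear models with a member of dimension at least three, we give an explicit average whose mean squared error is strictly below that of the selected model at every parameter value. The result covers Mallows' criterion, AIC and BIC, and extends to unknown variance and spherical errors. Under one further condition, weights that minimize a penalized MSE estimate over the whole simplex retain this dominance and also satisfy an oracle inequality for the best fixed average. The threshold three cannot be lowered.

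## 1 Introduction

Whether to select one model or to average several is a long-standing question in statistics and econometrics. Breiman (1996) combined subset regressions and trees with nonnegative weights, a procedure known as stacking. In his experiments the stack consistently improved on the single predictor chosen from the data, and he left open why it should. Chen, Klusowski and Tan (2024) gave the question an exact form: is there a stack whose risk is below that of the model chosen by a criterion such as AIC or BIC, whatever the regression function? They proved that there is when the models are nested and consecutive dimensions differ by at least three.

These conditions exclude the most common selection problems. All-subsets regression, change-point models and groupings of panel units are not nested, and a polynomial or lag sequence adds one regressor at a time. The difficulty is that the selected fit jumps across the boundaries between selection regions. For non-nested models these boundaries are quadrics in general position, and the reduction to isotonic regression used for nested models is not available. To our knowledge the question has remained open for general families.

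In this paper we answer it for arbitrary families. The second of our two estimators uses the idea behind the unit averaging estimator of Brownlees and Morozov (2022). They choose simplex weights by minimizing an estimate of the MSE, in a regime where bias and noise have the same order and that estimate remains noisy. Our first estimator, the *anchor*, averages the selected model with the smallest model, using a corrected minimum MSE weight. The second, the *stack*, minimizes estimated MSE over all candidates, with a penalty for leaving the anchor that covers the noise in the estimate.

We establish four finite-sample results.

1. The anchor strictly dominates selection whenever some candidate has dimension at least three. No condition is placed on the design, on nesting, or on dimension gaps, and all models may be misspecified.
2. Dominance also holds with unknown variance, for all spherical error laws with a positive density and finite variance at once.
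3. If selection is bounded away from always choosing a model of dimension below three, the stack dominates selection and matches the best fixed average up to an explicit remainder.
4. For two nested models whose dimensions differ by one or two, no average dominates selection.

The key step is to show that the boundary terms created by selection all have a favorable sign, once the two sides of each boundary are considered together.

Our work connects two literatures. The first concerns estimation after selection. Sclove, Morris and Radhakrishnan (1972) dominated the pretest estimator for two nested models, and the anchor extends their construction. Copas (1983) advocated shrinkage of regression predictors, including after subset selection. Kempthorne (1984) showed that selection rules are admissible when compared only with each other. The closest result is that of Chen, Klusowski and Tan (2024). Boundary terms in Stein's identity were studied by Tibshirani (2015) and Mikkelsen and Hansen (2018), who used them to compute degrees of freedom.

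The second literature is frequentist model averaging. Hansen (2007) introduced Mallows weights, and Hansen (2014) showed that they dominate the *largest* of a sequence of nested models when regressors enter in groups of four or more. Oracle inequalities are given by Leung and Barron (2006), Bellec (2018) and Peng (2026). Their remainders are positive, so they do not imply dominance. Peng and Yang (2022), G. Cui and Yang (2026) and, for non-nested models, B. Cui and Yang (2026) study how much the oracle average improves on the oracle model. We compare two feasible estimators at every parameter value.

Section 2 defines the estimators and Section 3 states their properties. Section 4 evaluates the gains in closed form, Section 5 applies the results to grouped panels, and Section 6 concludes. Proofs follow the references.

## 2 Methodology

We observe $Y=\theta+\varepsilon\in\mathbb R^n$ and measure an estimator $\delta$ by $R(\theta,\delta)=\mathbb E|\delta-\theta|^2$. The candidates form a family $\mathcal M$ of linear subspaces. Model $m$ has orthogonal projection $P_m$ and dimension $d_m$, and we set $r_m=|P_mY|^2$. Let $\mathcal D$ be the set of dimensions that occur. We write $0$ for the null model, $\mathcal M_+=\mathcal M\cup\{0\}$, and $M=|\mathcal M_+|$. An *average* is an estimator
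$$\hat\theta(w)=\sum_{m\in\mathcal M_+}w_mP_mY,$$
where $w$ lies in the simplex $\Delta$ and may depend on the data.

Suppose first that the error variance is known and normalized to one. The selected estimator is
$$\hat\theta^{\rm sel}=P_{\hat m}Y,\qquad \hat m=\operatorname*{arg\,min}_{m\in\mathcal M}\big\{|Y-P_mY|^2+p(d_m)\big\}. \tag{1}$$
The penalty $p(d)=2d$ gives $C_p$ and AIC, and $p(d)=d\log n$ gives BIC. Write $\hat d=d_{\hat m}$ and $\hat r=r_{\hat m}$.

For fixed weights, an unbiased estimate of $R(\theta,\hat\theta(w))+n$ is
$$\widehat{\rm MSE}(w)=|Y-\hat\theta(w)|^2+2\sum_m w_md_m .$$
When only $m$ and $0$ are averaged, the minimizing weight on the null model is $\min\{1,d_m/r_m\}$. The anchor applies a corrected version of this weight to $\hat m$. Set $a(0)=0$ and, for positive $d\in\mathcal D$,
$$a(d)=\sqrt{p(d)}\ \min_{k\in\mathcal D,\ k\ge d}\frac{\min\{(k-2)_+,\,p(k)\}}{\sqrt{p(k)}} . \tag{2}$$
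For $p(d)=\lambda d$ with $\lambda\ge1$ this is simply $a(d)=(d-2)_+$, the constant of James and Stein (1961). The **anchor** is
$$\hat\theta^{A}=(1-\hat b)P_{\hat m}Y,\qquad \hat b=\frac{a(\hat d)}{\max\{\hat r,\,p(\hat d)\}}\in[0,1], \tag{3}$$
with $\hat b=0$ when $a(\hat d)=0$. We denote its weight vector by $w^A$.

The stack lets every candidate enter. Let $\kappa$ be the constant in assumption A.4 below, let $\bar p=\max_{d\in\mathcal D}p(d)$, and put
$$\hat t=8\log\Big(\frac{125M}{\kappa}\sqrt{|Y|^2+n+\bar p}\Big),\qquad \rho_m=6\sqrt{\hat t}\,|(P_m-P_{\hat m})Y|+4\hat t .$$
The **stack** is $\hat\theta^S=\hat\theta(\hat w)$, where
$$\hat w\in\operatorname*{arg\,min}_{w\in\Delta}\Big\{\widehat{\rm MSE}(w)+2\sum_m\rho_m|w_m-w^A_m|\Big\}. \tag{4}$$
Problem (4) is a convex quadratic program. Its objective is strictly convex in the fitted vector, so $\hat\theta^S$ is unique.

**Remark 1 (Common regressors).** Suppose every model contains a subspace $m_0$, such as an intercept. All estimators can then keep $P_{m_0}Y$, and the constructions are applied in $m_0^\perp$ with dimensions $d_m-d_{m_0}$. If $m_0\in\mathcal M$, the weights form a probability vector on $\mathcal M$ itself.

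**Remark 2 (Unknown variance).** Suppose all models lie in a subspace $\mathcal V$ of codimension $\nu\ge1$, and let $S=|Y-P_{\mathcal V}Y|^2$. We consider selection that minimizes one of
$$|Y-P_mY|^2+q(d_m)S\qquad\text{or}\qquad\{1+q(d_m)\}\,|Y-P_mY|^2 . \tag{5}$$
The additive form with $q(d)=2d/\nu$ is Mallows' $C_p$. The multiplicative form with $1+q(d)=e^{\lambda d/n}$ is AIC or BIC. It also covers final prediction error and generalized cross-validation.

Put $\psi=q$ in the additive case and $\psi=q(1+q)$ in the multiplicative case. Define $a^U(0)=0$ and
$$a^U(d)=\sqrt{\psi(d)}\min_{k\in\mathcal D,\ k\ge d}\frac{\min\{(k-2)_+/(\nu+2),\,q(k)\}}{\sqrt{\psi(k)}},\qquad 
\hat\theta^U=\Big(1-\frac{a^U(\hat d)S}{\hat r}\Big)P_{\hat m}Y, \tag{6}$$
with no shrinkage when $a^U(\hat d)=0$. For $C_p$ this gives the classical constant $a^U(d)=(d-2)_+/(\nu+2)$.

## 3 Theory

### 3.1 Assumptions

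**A.1 (Candidates).** The family $\mathcal M$ is finite, its members are distinct, and at least one has dimension three or more.

Assumption A.1 says nothing about the number of models or the angles between them.

**A.2 (Known variance).** The error is $\varepsilon\sim N(0,I_n)$ and $\theta\in\mathbb R^n$ is arbitrary. Selection follows (1), with $p$ nondecreasing, $p(0)=0$, and $p(d)>0$ for $d\ge1$.

**A.3 (Unknown variance).** The error has an everywhere positive density $f(|z|^2)$ and $\mathbb E|\varepsilon|^2<\infty$. The mean lies in $\mathcal V$, and $0\in\mathcal M$. Selection follows (5), with $q$ nondecreasing, $q(0)=0$, and $q(d)>0$ for $d\ge1$.

Assumptions A.2 and A.3 are alternatives. In A.3 the function $f$, including its scale, is unknown. The last assumption is needed only for the stack.

**A.4 (Selection of nontrivial models).** There is a known $\kappa\in(0,1]$ such that $\mathbb E_\theta\,a(\hat d)\ge\kappa$ for every $\theta$.

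To see what A.4 requires, take $p(d)=\lambda d$ with $\lambda\ge1$. It holds with $\kappa=1$ for any family whose members all have dimension at least three. For any nested family satisfying A.1 it holds with $\kappa=\mathbb P(\chi_1^2>\lambda k)$, where $k$ is the smallest dimension in $\mathcal D$ that is at least three. Indeed, that model contains a unit vector $v$ orthogonal to all smaller models, and it beats all of them when $\langle v,Y\rangle^2>\lambda k$.

### 3.2 Properties of the Averaging Estimators

Our first result is a one-sided version of the identity of Stein (1981) for fields that jump where the selected model changes.

**Lemma 1.** *Let $C_1,\dots,C_K$ be distinct polynomials of degree at most two on $\mathbb R^n$, and let $W_1,\dots,W_K:\mathbb R^n\to\mathbb R^n$ be Lipschitz. Set $W=W_m$ on $\Omega_m=\{C_m<C_s\text{ for all }s\ne m\}$. Suppose that*
$$\langle W_m-W_s,\ \nabla C_s-\nabla C_m\rangle\ge0\quad\text{wherever}\quad C_m=C_s=\min_kC_k. \tag{7}$$
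*Let $\varepsilon$ have density $f(|z|^2)$ and finite second moment, and put $g(z)=\frac12\int_{|z|^2}^\infty f(x)\,dx$. Then*
$$\mathbb E\langle W(\theta+\varepsilon),\varepsilon\rangle\ \ge\ \int \operatorname{div}W(\theta+z)\,g(z)\,dz ,$$
*where $\operatorname{div}W$ is the pointwise divergence, defined almost everywhere. For the standard normal law, $g$ is the density itself.*

Under (7), one may compute as though the selected model had been fixed in advance, and the error made is in the favorable direction. The constants in (2) and (6) are chosen so that (7) holds.

**Theorem 1 (Dominance for arbitrary families).** *Under A.1 and A.2, for every $\theta\in\mathbb R^n$,*
$$R(\theta,\hat\theta^{\rm sel})-R(\theta,\hat\theta^A)\ \ge\ G(\theta):=\mathbb E\big[a(\hat d)\,\hat b\big]>0 .$$

For a linear penalty with $\lambda\ge1$ and $0\in\mathcal M$, the bound is $G(\theta)=\mathbb E[(\hat d-2)_+^2/\hat r]$. This is the usual James–Stein gain, evaluated at the selected model. It does not deteriorate with the number of models searched.

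The result does not follow by conditioning on $\hat m$. For non-nested models, the contribution of a single region to a boundary term can have the wrong sign. The proof shows that the neighboring region always compensates for it.

**Theorem 2 (Unknown variance).** *Under A.1 and A.3, the estimator $\hat\theta^U$ is an average, and $R(\theta,\hat\theta^U)<R(\theta,\hat\theta^{\rm sel})$ for every $\theta\in\mathcal V$ and every $f$ allowed by A.3.*

Using the residual vector to obtain distribution-free shrinkage goes back to Cellier, Fourdrinier and Robert (1989), who worked without selection.

The anchor uses only two models. The next theorem shows that its gain is enough to pay for using all of them. For nonrandom $w\in\Delta$, let $\bar R(w)=\sum_mw_mR(\theta,P_mY)$, and set
$$\ell=\log\{M(|\theta|^2+n+\bar p)/\kappa\}.$$

**Theorem 3 (Dominance and the best fixed average).** *Under A.1, A.2 and A.4, for every $\theta\in\mathbb R^n$:*

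*(i) $R(\theta,\hat\theta^S)\le R(\theta,\hat\theta^{\rm sel})-G(\theta)/2$.*

*(ii) With a universal constant $C$,*
$$R(\theta,\hat\theta^S)\le\min_{w\in\Delta}\Big[R(\theta,\hat\theta(w))+C\sqrt{\ell\,\{\bar R(w)+R(\theta,\hat\theta^{\rm sel})\}}+C\ell\Big].$$

The stack therefore never loses to selection, and it attains the risk of the best fixed average whenever the remainder in (ii) is of smaller order. The deviation bound behind the penalty is of the kind used by Bellec (2018). Blanchard, Fermanian and Marienwald (2024) also choose convex weights by minimizing an upper confidence bound. What is new is that (ii) holds together with (i).

Finally, the dimension condition in A.1 cannot be weakened in general.

**Theorem 4 (Sharpness).** *Let $\varepsilon\sim N(0,I_n)$, and let $m_0\subset m_1$ be two models whose dimensions differ by $k\ge1$. Select $m_1$ when $|(P_{m_1}-P_{m_0})Y|>c$, where $c>0$. A data-dependent convex combination of $P_{m_0}Y$ and $P_{m_1}Y$ that dominates the selected estimator exists if and only if $k\ge3$.*

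## 4 Analytical Study

We give three limits as $n\to\infty$, all with $p(d)=2d$. No simulation is involved. In each case the risk limit follows from the limit of the loss by uniform integrability.

*All subsets.* Take all coordinate subspaces and $\theta=0$, and let $Z\sim N(0,1)$. Then $\hat d/n\to\mathbb P(Z^2>2)\approx0.157$ and $\hat r/n\to\mathbb E[Z^2;Z^2>2]\approx0.572$. The risk of selection is about $0.572n$. The loss of the anchor is $(1-\hat b)^2\hat r$, so its risk is about $0.301n$.

*One regressor at a time.* Take the spans of the first $k$ coordinates, $k=0,\dots,n$, and let $\theta_j=1$ for all $j$. The losses of all models are uniformly $n+O_P(\sqrt n)$, so selection has risk $n+o(n)$. The anchor has loss $n-\hat d/2+o_P(n)$. Here $\hat d$ maximizes a centered random walk, so $\mathbb E\hat d/n\to1/2$ by the arcsine law, and the anchor has risk $3n/4+o(n)$. Equal weights on the null and full models have risk $n/2$. By Theorem 3, the risk of the stack is at most $n/2+O(\sqrt{n\log n})$.

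*Unpenalized weights.* Take the models $0$ and $\mathbb R^n$, with $\theta=0$. The risk of selection tends to zero. The minimizer of $\widehat{\rm MSE}$ has loss $(|Y|^2-n)_+^2/|Y|^2$, whose mean tends to one. Plain minimum MSE weights therefore do not dominate selection, and some modification such as (3) or (4) is necessary.

## 5 Application to Grouped Panels

Consider $y_{it}=\theta_i+u_{it}$ for $i\le N$ and $t\le T$, with independent $N(0,\sigma^2)$ errors. Grouped estimators, as in Bonhomme and Manresa (2015), partition the units and replace each unit mean $\bar y_i$ by the mean $\bar y_{[i]}$ of its group. Each partition defines a subspace containing the constants, and these subspaces are not nested.

Suppose the partition and its number of groups $\hat J$ minimize
$$T\sigma^{-2}\sum_i(\bar y_i-\bar y_{[i]})^2+\lambda(J-1),\qquad\lambda\ge1,$$
over any collection that includes a partition with at least four groups. Let $\bar y$ be the overall mean and let $\hat r=T\sigma^{-2}\sum_i(\bar y_{[i]}-\bar y)^2$. By Theorem 1 and Remark 1, the estimator
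$$\tilde\theta_i=(1-\hat b)\,\bar y_{[i]}+\hat b\,\bar y,\qquad \hat b=\frac{(\hat J-3)_+}{\max\{\hat r,\lambda(\hat J-1)\}},$$
has strictly smaller total MSE than the grouped estimator. Here $\hat b=0$ when $\hat J\le3$.

This holds for every configuration of the $\theta_i$. The groups need not be separated, or exist at all. In particular it holds when heterogeneity is of order $T^{-1/2}$, the regime of Brownlees and Morozov (2022).

If the number of groups is fixed at $J\ge4$, the penalty does not affect selection and we may take it equal to $J-3$. The globally optimal $J$-means fit is then dominated by its positive-part James–Stein version, with $\hat b=\min\{1,(J-3)/\hat r\}$.

## 6 Conclusions

For least squares candidates selected by a dimension penalty, an explicit average dominates selection as soon as one candidate has dimension three. This answers Breiman's question, in the formulation of Chen, Klusowski and Tan (2024), without nesting or gap conditions.

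Our results do not cover greedy search, selection by leave-one-out cross-validation, or ridge candidates. Theorem 3 assumes a known variance, and its constants are conservative. Among families whose members all have dimension at most two, we have settled only the case of two nested models.

# Proofs of Results in the Main Text

## A.1 Proof of Lemma 1

Each $\Omega_m$ is a finite intersection of open sets bounded by quadrics, so it has locally finite perimeter. The sets $\Omega_m$ partition $\mathbb R^n$ up to a null set. We use three standard facts (Ambrosio, Fusco and Pallara, 2000, Theorems 3.36, 3.59 and 4.17).

- The Gauss–Green formula holds for a set of locally finite perimeter, with the boundary integral taken over its reduced boundary.
- At each point of the reduced boundary, the set blows up to a half-space.
- In a finite partition into such sets, $\mathcal H^{n-1}$-almost every reduced boundary point lies on exactly two reduced boundaries, with opposite normals.

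Let $\Gamma_{ms}$ be the common reduced boundary of $\Omega_m$ and $\Omega_s$, and let $\mathbf n_m$ be the inner normal of $\Omega_m$. For $\phi\in C_c^\infty(\mathbb R^n)$, these facts give
$$-\int\langle W,\nabla\phi\rangle=\int\phi\operatorname{div}W+\sum_{m<s}\int_{\Gamma_{ms}}\phi\,\langle W_m-W_s,\mathbf n_m\rangle\,d\mathcal H^{n-1}. \tag{8}$$

Put $D=C_s-C_m$. Then $D>0$ on $\Omega_m$ and $D<0$ on $\Omega_s$, and $C_m=C_s=\min_kC_k$ on $\Gamma_{ms}$. At a point of $\Gamma_{ms}$ where $\nabla D\ne0$, the inclusion $\Omega_m\subset\{D>0\}$ forces $\mathbf n_m=\nabla D/|\nabla D|$. The boundary integrand is then nonnegative for $\phi\ge0$, by (7).

The set $\{D=0,\nabla D=0\}$ is empty or a proper affine subspace. If it is a hyperplane, then $D$ is plus or minus the square of an affine function, so one of $\Omega_m,\Omega_s$ is empty. Otherwise it is $\mathcal H^{n-1}$-null. Hence
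$$-\int\langle W,\nabla\phi\rangle\ge\int\phi\operatorname{div}W\qquad\text{for all nonnegative }\phi\in C_c^\infty. \tag{9}$$
Since $W$ and $\operatorname{div}W$ are locally bounded, mollification extends (9) to nonnegative compactly supported $\phi\in W^{1,1}$.

The function $g$ lies in $W^{1,1}$, with $\nabla g(z)=-zf(|z|^2)$ and $\int g=\mathbb E|\varepsilon|^2/n$. Apply (9) to $\phi(\theta+z)=g(z)\chi(z/L)$, where $\chi$ is a smooth cutoff equal to one on the unit ball. The field $W$ grows at most linearly, so the term containing $\nabla\chi$ is bounded by a constant times $\int_{|z|>L}g$, which tends to zero. The other terms converge as $L\to\infty$ by dominated convergence, because $\operatorname{div}W$ is bounded. ∎

## A.2 Proof of Theorem 1

Write $p_m=p(d_m)$, $a_m=a(d_m)$ and $b_m=a_m/\max\{r_m,p_m\}$, with $b_m=0$ if $a_m=0$. By (2),
$$a_m\le\min\{(d_m-2)_+,\,p_m\},\qquad a(d)/\sqrt{p(d)}\text{ is nondecreasing},\qquad a(d)>0\text{ for }d\ge3. \tag{10}$$
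We apply Lemma 1 with $C_m=p_m-r_m$ and $W_m=b_mP_my$. The polynomials are distinct, the fields are Lipschitz, and $\Omega_m$ is the region where $m$ is selected.

**Boundary condition.** Take a point where $C_m=C_s$, and label the two models so that $d_m\ge d_s$. Put $u=P_my$ and $v=P_sy$. Then $\nabla C_s-\nabla C_m=2(u-v)$. By the Cauchy–Schwarz inequality,
$$\langle b_mu-b_sv,\,u-v\rangle\ \ge\ (|u|-|v|)\,(b_m|u|-b_s|v|). \tag{11}$$
The first factor is nonnegative because $r_m-r_s=p_m-p_s\ge0$. The second is nonnegative if $a_s=0$.

Suppose instead that $a_s>0$, and let $F=r_m-p_m=r_s-p_s$. For $j\in\{m,s\}$ put $x_j=r_j/p_j=1+F/p_j$. Then
$$b_m|u|=\frac{a_m}{\sqrt{p_m}}\sqrt{\min\{x_m,1/x_m\}},\qquad b_s|v|=\frac{a_s}{\sqrt{p_s}}\sqrt{\min\{x_s,1/x_s\}} .$$
Since $p_m\ge p_s$, the number $x_m$ lies between $1$ and $x_s$. Hence $\min\{x_m,1/x_m\}\ge\min\{x_s,1/x_s\}$. With (10) this gives $b_m|u|\ge b_s|v|$, which proves (7).

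**Risk difference.** The vector $W$ lies in the selected model, so $\langle W,P_{\hat m}Y-\theta\rangle=\langle W,\varepsilon\rangle$. Therefore
$$R(\theta,\hat\theta^{\rm sel})-R(\theta,\hat\theta^A)=\mathbb E\big[2\langle W,\varepsilon\rangle-|W|^2\big]\ge\mathbb E\big[2\operatorname{div}W-|W|^2\big].$$
Consider a model with $a_m>0$. Where $r_m>p_m$,
$$2\operatorname{div}W_m-|W_m|^2=\frac{2a_m(d_m-2)-a_m^2}{r_m}\ge\frac{a_m^2}{r_m}.$$
Where $r_m<p_m$,
$$2\operatorname{div}W_m-|W_m|^2=\frac{2a_md_m}{p_m}-\frac{a_m^2r_m}{p_m^2}\ge\frac{a_m^2}{p_m}.$$
In both cases the lower bound equals $a_mb_m$, so the risk difference is at least $G(\theta)$.

**Strictness.** Let $m$ have maximal dimension, so that $a_m>0$. No other candidate contains $m$, and a vector space is not a finite union of proper subspaces. Hence some $y\in m$ lies in no other candidate. Large multiples of $y$ belong to the open set $\Omega_m$, so $m$ is selected with positive probability and $G(\theta)>0$. ∎

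## A.3 Proof of Theorem 2

Put $e=y-P_{\mathcal V}y$, so that $S=|e|^2$. Both criteria in (5) have the form
$$C_m=\alpha_m|y-P_my|^2+\beta_mS .$$
Here $(\alpha_m,\beta_m)=(1,q_m)$ or $(1+q_m,0)$, with $q_m=q(d_m)$. These quadratic forms are distinct because the kernel of $C_m$ is $m$. Write $a_m=a^U(d_m)$ and $\psi_m=\psi(d_m)$.

At a point where $C_m$ is minimal, $\eta:=|y|^2-C_m\ge0$, because the null model is a candidate. Solving for $r_m$ when $d_m\ge1$ gives
$$\alpha_m^2r_m=\psi_m\,(H+\eta/q_m), \tag{12}$$
where $H=S$ in the additive case and $H=|y|^2$ in the multiplicative case.

In both cases $r_m\ge q_mS$. In the additive case this is immediate from (12). In the multiplicative case, $C_m\le|y|^2$ gives $r_m\ge q_m|y-P_my|^2\ge q_mS$. Since $a_m\le q_m$, the weight in (6) lies in $[0,1]$, and $\hat\theta^U$ is an average.

Let $b_m=a_m/\max\{r_m,q_mS\}$, with $b_m=0$ if $a_m=0$, and define
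$$W_m=b_mS\,(2P_my-a_me).$$
Set $W_m=0$ where $P_my=e=0$. As a function of $(P_my,e)$, this field is homogeneous of degree one and locally Lipschitz away from the origin. It is therefore Lipschitz.

On $\Omega_m$ we have $b_mr_m=a_m$. Also $\langle e,\varepsilon\rangle=S$, because $\theta\in\mathcal V$. Thus
$$|\hat\theta^{\rm sel}-\theta|^2-|\hat\theta^U-\theta|^2=2b_mS\langle P_mY,\varepsilon\rangle-a_mb_mS^2=\langle W,\varepsilon\rangle .$$
On the same region, $a_m(\nu+2)\le(d_m-2)_+$ gives
$$\operatorname{div}W=b_mS\{2(d_m-2)-a_m(\nu+2)\}\ge(\nu+2)\,a_mb_mS. \tag{13}$$

It remains to check (7). Take a point where $C_m=C_s$ is minimal, with $d_m\ge d_s$. If $S=0$, both fields vanish, so assume $S>0$. Put $u=P_my$ and $v=P_sy$. Then
$$N:=\tfrac12(\nabla C_s-\nabla C_m)=\alpha_s(y-v)-\alpha_m(y-u)+(\beta_s-\beta_m)e ,$$
and
$$\langle u,N\rangle=\alpha_s(r_m-\langle u,v\rangle),\qquad\langle v,N\rangle=-\alpha_m(r_s-\langle u,v\rangle),\qquad\langle e,N\rangle=-(q_m-q_s)S .$$
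Use $\langle u,v\rangle\le|u||v|$, together with $a_mb_m=b_m^2|u|^2$ and $a_sb_s=b_s^2|v|^2$. We obtain
$$\langle W_m-W_s,N\rangle\ge2S\,(|u|-|v|)\,(\alpha_sb_m|u|-\alpha_mb_s|v|)+S^2(q_m-q_s)\,(b_m^2|u|^2-b_s^2|v|^2). \tag{14}$$

The equality $C_m=C_s$, with $\alpha_m\ge\alpha_s$ and $\beta_m\ge\beta_s$, implies $|u|\ge|v|$. It therefore suffices to show that
$$b_m|u|/\alpha_m\ge b_s|v|/\alpha_s ,$$
since this also gives $b_m|u|\ge b_s|v|$. The inequality is trivial if $a_s=0$. Otherwise (12) gives
$$\frac{b_m^2|u|^2}{\alpha_m^2}=\frac{a_m^2/\psi_m}{H+\eta/q_m}\ \ge\ \frac{a_s^2/\psi_s}{H+\eta/q_s}=\frac{b_s^2|v|^2}{\alpha_s^2},$$
because $(a^U)^2/\psi$ and $q$ are nondecreasing. This proves (7).

By Lemma 1 and (13), the risk difference is nonnegative. For strictness, choose $m$ and $y$ as at the end of Section A.2. Then $C_m(y)=0<C_s(y)$ for all $s\ne m$, so $\Omega_m$ is a nonempty open set. The right side of (13) is positive almost everywhere on $\Omega_m$, and $g>0$ everywhere. ∎

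## A.4 Proof of Theorem 3

We first prove an exponential inequality.

**Lemma A.1.** *Let $Q$ be symmetric with operator norm at most one, let $0<h\le1/2$, and let $\varepsilon\sim N(0,I_n)$. Then*
$$\mathbb E\exp\Big\{h\big(\langle\varepsilon,QY\rangle-\operatorname{tr}Q\big)-\tfrac32h^2|QY|^2\Big\}\le1 .$$

*Proof.* In an eigenbasis of $Q$ the expectation factorizes. Each factor is one-dimensional and has the form
$$I=\mathbb E\exp\{\gamma(\varepsilon Y-1)-\tfrac32\gamma^2Y^2\},\qquad|\gamma|\le1/2 .$$
Complete the square and substitute $Z=\varepsilon-\gamma Y=(1-\gamma)Y-\theta$. With $Z$ standard normal,
$$I=\frac{e^{-\gamma}}{1-\gamma}\,\mathbb E\exp\Big\{-\frac{\gamma^2(Z+\theta)^2}{(1-\gamma)^2}\Big\}\le\frac{e^{-\gamma}}{\sqrt{1-2\gamma+3\gamma^2}} .$$
The last expression is at most one, because $e^x\le1+x+\frac34x^2$ for $|x|\le1$. ∎

**Step 1: the good event.** Define
$$B=|\theta|^2+n+\bar p,\qquad\hat B=|Y|^2+n+\bar p,\qquad A=5M/\kappa\ge10,\qquad t=4\log(AB).$$
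Put $Z_m=\langle\varepsilon,P_mY\rangle-d_m$ and $x_{ms}=|(P_m-P_s)Y|$. A difference of two orthogonal projections has norm at most one, so $x_{ms}\le|Y|$.

Let $\mathcal E$ be the event on which $|\varepsilon|^2\le2n+3t$ and
$$Z_m-Z_s\le\tfrac32\,2^{-j}x_{ms}^2+2^j(t+j)\qquad\text{for all }m,s\in\mathcal M_+\text{ and }j\ge1. \tag{15}$$
Lemma 1 of Laurent and Massart (2000) states that $\mathbb P(\chi_n^2>n+2\sqrt{nt}+2t)\le e^{-t}$. Combining it with Lemma A.1 and Markov's inequality gives
$$\mathbb P(\mathcal E^c)\le e^{-t}\Big(1+M^2\sum_{j\ge1}e^{-j}\Big)\le M^2e^{-t}.$$

On $\mathcal E$ we have $|\theta|^2\le2|Y|^2+4n+6t$, so $B\le5\hat B+6t$. Since $\log x\le\sqrt x$, it follows that
$$AB\le5A\hat B+24A\sqrt{AB}.$$
Hence $\sqrt{AB}\le24A+\sqrt{5A\hat B}\le25A\sqrt{\hat B}$, which says that $t\le\hat t$.

In (15), take the smallest $j\ge1$ with $2^j\ge x_{ms}/\sqrt{\hat t}$. Then $2^j\le2+2x_{ms}/\sqrt{\hat t}$ and $j\le1+\log_2\sqrt{\hat B}\le\hat t$. The right side of (15) is therefore at most $6\sqrt{\hat t}\,x_{ms}+4\hat t$. Applying this to both orderings of the pair $(m,\hat m)$ gives
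$$|Z_m-Z_{\hat m}|\le\rho_m\qquad\text{for all }m\text{, on }\mathcal E. \tag{16}$$

**Step 2: comparison of losses.** Let $L(w)=|\hat\theta(w)-\theta|^2$ and $\Pi(w)=2\sum_m\rho_m|w_m-w_m^A|$. Expanding the square gives
$$L(w)=\widehat{\rm MSE}(w)+2\sum_mw_mZ_m+|\varepsilon|^2-2\langle\varepsilon,Y\rangle .$$
The entries of $w-w^A$ sum to zero. By (16), on $\mathcal E$ and for all $w\in\Delta$,
$$\big|L(w)-L(w^A)-\widehat{\rm MSE}(w)+\widehat{\rm MSE}(w^A)\big|\le\Pi(w).$$
Apply this at $\hat w$, then use the definition (4), and then apply it at $w$. This yields
$$L(\hat w)\le L(w)+2\Pi(w)\qquad\text{for all }w\in\Delta\text{, on }\mathcal E. \tag{17}$$

**Step 3: the bad event.** Every average satisfies $L(w)\le(|Y|+|\theta|)^2\le8|\theta|^2+2|\varepsilon|^2$. The right side has $L^2$ norm at most $8B$. By the Cauchy–Schwarz inequality and $M\ge2$,
$$\mathbb E[L(\hat w);\mathcal E^c]\le8BMe^{-t/2}=\frac{8\kappa^2}{25MB}\le\frac{\kappa^2}{2B}. \tag{18}$$
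The same inequality and A.4 give
$$G(\theta)\ge\frac{\{\mathbb E\,a(\hat d)\}^2}{\mathbb E\max\{\hat r,p(\hat d)\}}\ge\frac{\kappa^2}{B}.$$
Take $w=w^A$ in (17), so that $\Pi(w)=0$. Then $R(\theta,\hat\theta^S)\le R(\theta,\hat\theta^A)+G(\theta)/2$, and Theorem 1 gives (i).

**Step 4: the oracle inequality.** Fix $w\in\Delta$. By (10), $\hat b\,|P_{\hat m}Y|\le\sqrt{a(\hat d)}\le\sqrt{\hat d}$. Hence
$$\Pi(w)\le2\sum_m(w_m+w^A_m)\rho_m\le16\hat t+12\sqrt{\hat t}\,\Big(\sum_mw_mx_{m\hat m}+\sqrt{\hat d}\Big).$$
We bound the three ingredients in turn.

- Jensen's inequality and $\mathbb E\hat B\le2B$ give $\mathbb E\hat t\le C\ell$.
- The triangle inequality gives $\mathbb E(\sum_mw_mx_{m\hat m})^2\le2\bar R(w)+2R(\theta,\hat\theta^{\rm sel})$.
- We have $\mathbb E\exp(d_m/4-|P_m\varepsilon|^2/2)=(e^{1/4}/\sqrt2)^{d_m}\le1$ for each $m$. Summing over $m$ and using Jensen's inequality gives $\mathbb E\hat d\le2\,\mathbb E|P_{\hat m}\varepsilon|^2+4\log M\le2R(\theta,\hat\theta^{\rm sel})+4\ell$.

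Applying the Cauchy–Schwarz inequality to $\mathbb E\,\Pi(w)$, and combining the result with (17) and (18), proves (ii). ∎

## A.5 Proof of Theorem 4

For $k\ge3$ the claim is Theorem 1 with Remark 1, and is due to Sclove, Morris and Radhakrishnan (1972).

Let $k\le2$, and suppose an average has risk no larger than that of selection at every $\theta$. We show that it equals the selected estimator almost everywhere. The argument combines Blyth's method, in the form of Brown and Hwang (1982), with the device of Stein (1956) of sending the prior to infinity.

**Reduction.** Restrict $\theta$ to $m_1\cap m_0^\perp\cong\mathbb R^k$. The remaining coordinates of $Y$ are then independent noise. Averaging the weight over them does not increase the risk. If the averaged weight is almost everywhere an indicator, then so was the original weight, and the two agree.

We may therefore take $Y\sim N(\theta,I_k)$, $\delta_0(y)=y\,\mathbf 1\{|y|>c\}$, and $\delta(y)=w(y)y$ with $0\le w\le1$. Put $\xi=\delta-\delta_0$. The hypothesis is
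$$D(\theta):=\mathbb E_\theta\big[|\xi|^2+2\langle\xi,\delta_0-\theta\rangle\big]\le0\qquad\text{for all }\theta .$$

**A sequence of priors.** Fix $s>c+1$. For $j>s$, let $h_j(\theta)$ equal $1$ for $|\theta|\le j$, equal $2-\log|\theta|/\log j$ for $j\le|\theta|\le j^2$, and vanish beyond $j^2$. Because $k\le2$, we have $\int|\nabla h_j|^2\to0$.

Let $\varphi$ be the standard normal density and $Z\sim N(0,I_k)$. Define
$$\pi_j=\mathbf 1\{|\theta|>s\}\,h_j^2,\qquad\mu_j=\pi_j*\varphi,\qquad\mu(y)=\mathbb P(|y+Z|>s).$$
Then $\mu_j\le\mu$ and $\mu_j\to\mu$ pointwise. Moreover $\nabla\mu_j=\nabla\mu+\zeta_j$, where $\zeta_j=(2h_j\nabla h_j)*\varphi$. The Cauchy–Schwarz inequality gives $|\zeta_j|^2\le4\mu_j\,(|\nabla h_j|^2*\varphi)$.

Integrating $D$ against $\pi_j$ yields
$$0\ge\int\Big\{|\xi|^2\mu_j-2\langle\xi,\nabla\mu\rangle-2\langle\xi,\zeta_j\rangle+2\langle\xi,\delta_0-y\rangle\mu_j\Big\}\,dy .$$
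We bound the last three terms.

- Everywhere, $2|\langle\xi,\zeta_j\rangle|\le\frac12|\xi|^2\mu_j+8\,|\nabla h_j|^2*\varphi$.
- On $\{|y|>c\}$ we have $\delta_0=y$, and $\xi$ is a nonpositive multiple of $y$. The function $\mu$ is radial and nondecreasing in $|y|$, so $-\langle\xi,\nabla\mu\rangle\ge0$.
- On $\{|y|\le c\}$ we have $|\xi|\le c$ and $|\delta_0-y|\le c$.

Letting $j\to\infty$ and applying Fatou's lemma gives
$$\frac12\int|\xi|^2\mu\le\int_{|y|\le c}\big(2c|\nabla\mu|+2c^2\mu\big). \tag{19}$$

**Letting $s\to\infty$.** For $|y|\le c$,
$$\mu(y)+|\nabla\mu(y)|\le\mathbb E\big[1+|Z|;\,|Z|>s-c\big]\le Cs^2e^{-(s-c)^2/2}.$$
Fix $\eta>0$. For $|y|\ge c+\eta$ and $s$ large,
$$\mu(y)\ge\mathbb P(Z_1>s-c-\eta)\ge(Cs)^{-1}e^{-(s-c-\eta)^2/2}.$$
By (19), $\int_{|y|\ge c+\eta}|\xi|^2=O(s^3e^{-\eta s})$ as $s\to\infty$. Hence $\xi=0$ almost everywhere on $\{|y|>c\}$.

On $\{|y|\le c\}$ we have $\delta_0=0$. Therefore $D(0)=\mathbb E_0|\xi|^2$, and $D(0)\le0$ forces $\xi=0$ almost everywhere. ∎
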